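\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\title{Separating the origins of self-similarity by natural time analysis:\\ a sharp bound on $\kappa_1$ for arbitrary correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Memory and heavy tails have been distinguished by comparing the variance $\kappa_1$ of natural time, before and after shuffling, with the uniform value $\kappa_u=1/12$. Here we derive an exact sum rule for the mean of $\kappa_1$ that holds for every stationary series, with no assumption on moments or correlations. It shows that in windows of $N$ events this mean never exceeds $\kappa_u(1-N^{-2})$. Up to universal constants, the deficit equals the mean square distance of the cumulative energy from uniform release. These results extend the shuffling criterion to series in which both origins of self-similarity are present. For the magnitudes of fractional stable noise with tail index $1<\alpha<2$ and self-similarity index $1/\alpha<H<1$, the deficit decays as $N^{-\alpha(1-H)}$ before shuffling and as $N^{1-\alpha}$ after it, so both indices are determined. For $\alpha<1$, the range of earthquakes, a second relation gives $H$ from the first moment of natural time. Finally, the only constants to which $\kappa_1$ can converge in a stationary series are $0$ and $1/12$.
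\end{abstract}
\maketitle

\section{Introduction}

The cumulative output of many natural systems is statistically unchanged when time is stretched by a factor $\lambda$ and the output by $\lambda^H$. The index $H$ receives two contributions. One comes from the distribution of the increments. If their density falls off as $Q^{-\gamma}$ with $\alpha=\gamma-1<2$, independent increments give $H=1/\alpha$; for finite variance one sets $\alpha=2$. The other comes from memory and is measured by $d=H-1/\alpha$. Fractional Brownian motion has only the second contribution, L\'evy stable motion only the first, and fractional L\'evy stable motion (fLsm) has both \cite{ST}. Shuffling removes the memory and keeps the distribution, so it is a natural way to tell them apart \cite{WER}.

In natural time analysis \cite{NAT,BOOK}, the $k$-th of $N$ events is placed at $\chi_k=k/N$ with the weight $p_k=Q_k/Z_N$, where $Q_k>0$ is its energy and $Z_N=Q_1+\dots+Q_N$. With $\langle f\rangle=\sum_kp_kf(\chi_k)$, the central quantity is
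\begin{equation}
\kappa_1=\langle\chi^2\rangle-\langle\chi\rangle^2 .
\end{equation}
One also uses the entropy $S=\langle\chi\ln\chi\rangle-\langle\chi\rangle\ln\langle\chi\rangle$ and its value $S_-$ under time reversal. Equal weights give $\kappa_1=\kappa_u(1-N^{-2})$ with $\kappa_u=1/12$, and $S\to S_u=(\ln2)/2-1/4$.

Varotsos, Sarlis, Skordas, Tanaka and Lazaridou \cite{SRC} proposed the following criterion on the basis of data and simulations. When memory is the only origin, shuffling moves $\kappa_1$ to $\kappa_u$. When heavy tails are the only origin, the most probable $\kappa_1$ differs from $\kappa_u$ and is unchanged by shuffling. The criterion was later phrased in terms of the mean $\E(\kappa_1)$ \cite{BOOK,NHESS}. It does not say how much each origin contributes when both are present.

For independent, identically distributed energies it is known that \cite{SRC2,BOOK}
\begin{equation}\label{iid}
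\E(\kappa_1)=\kappa_u(1-N^{-2})-\kappa_u(N+1)\,\mathrm{Var}(p_1).
\end{equation}
For a related family of random measures without temporal correlations, the whole law of the variance has recently been obtained \cite{DF}. For correlated data, Sarlis, Varotsos and Skordas \cite{FT} showed that
\begin{equation}\label{known}
\E(\kappa_1)=\kappa_{1,\mathcal M}-\mathrm{Var}\langle\chi\rangle ,
\end{equation}
where $\kappa_{1,\mathcal M}$ is computed from the mean weights $\E(p_k)$. The fluctuations of natural time under time reversal have also been used to estimate scaling exponents \cite{JAP}.

Equation (\ref{known}) does not fix the sign of $\E(\kappa_1)-\kappa_u$, because the mean weights of a stationary series need not be equal. For example, repeat periodically the pattern $Q_k=r^{|k|}$, $-L<k\le L$. For large $r$ and $L$, about half of the windows carry their weight at the first event and half at the last. Then $\kappa_{1,\mathcal M}$ approaches $(1-1/N)^2/4$, nearly $3\kappa_u$ for large $N$.

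In this paper we determine the sign and the size of the deficit
\begin{equation}
\Delta_N=\kappa_u(1-N^{-2})-\E(\kappa_1),\qquad N\ge2,
\end{equation}
for every strictly stationary sequence of positive energies, and we use it to separate $\alpha$ from $d$. A finite record is included in this setting if it is closed into a cycle and $\E$ is the average over all windows. By the shuffled series we mean independent energies with the same one-event distribution, which is what shuffling a long ergodic record produces.

The general results are in Section II. Sections III and IV apply to energies with finite and infinite mean, respectively. The consequences for the criterion are discussed in Section V and summarized in Section VI. One longer proof is given in the Appendix. The letters $c,C$ denote positive constants that may change from line to line, and $f_n\asymp g_n$ means $cg_n\le f_n\le Cg_n$ for all large $n$.

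\section{The case of arbitrary temporal correlations}

For the window $Q_1,\dots,Q_n$, let $\mu_n$ and $v_n$ be the mean and the variance of the index $k$ under the weights $Q_k/Z_n$. Thus $\kappa_1=v_N/N^2$. We put
\begin{equation}
m_n=\mu_n-\frac{n+1}{2},\qquad a_n=\mu_n-1,\qquad b_n=n-\mu_n ,
\end{equation}
and, for $n\ge2$,
\begin{equation}
\theta_n=\frac{v_n}{a_nb_n},\qquad D_n=\frac{\theta_n\,m_n^2}{(a_n+1)(b_n+1)} .
\end{equation}
The weighted mean of $(k-1)(n-k)$ is $a_nb_n-v_n$. Hence $0<\theta_n\le1$, which is the Bhatia--Davis inequality \cite{BD}, and $\theta_2=1$.

Reversing a window changes the sign of $m_n$ and preserves $v_n$, $\theta_n$ and $D_n$. The time reversed series is therefore a stationary series with the same $\Delta_N$. This is all that we use when we argue ``by time reversal''; the series itself need not be reversible.

\medskip\noindent{\bf Result 1.} {\em For every stationary sequence of positive energies and every $N\ge2$,}
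\begin{equation}\label{sum}
\Delta_N=\frac{1}{N^2}\,\E(\theta_Nm_N^2)+\frac1{N^3}\sum_{n=2}^{N-1}n^2\,\E(D_n).
\end{equation}
{\em In particular,}
\begin{equation}\label{bound}
\E(\kappa_1)\le\kappa_u\left(1-\frac1{N^2}\right),
\end{equation}
{\em with equality if and only if all the energies are almost surely equal.}
\medskip

The proof uses the quantity
\begin{equation}
y_n=\frac{\sum_{k=1}^nk(n-k)Q_k}{\sum_{k=1}^n(n-k)Q_k},\qquad n\ge2,
\end{equation}
which lies in $[1,n-1]$ and does not depend on the last energy $Q_n$. Both $y_n$ and $y_{n+1}$ can therefore be computed from the window of $n$ events:
\begin{equation}\label{y}
y_n=\mu_n-\frac{v_n}{b_n},\qquad y_{n+1}=\mu_n-\frac{v_n}{b_n+1}.
\end{equation}
Let $y_n^-$ be the same quantity for the reversed window $Q_n,\dots,Q_1$. Then $y_n^-=n+1-\mu_n-v_n/a_n$. Since $a_n+b_n=n-1$,
\begin{equation}\label{yy}
y_n+y_n^-=n+1-(n-1)\theta_n .
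\end{equation}

The variable $y_{n+1}^-$ depends only on $Q_2,\dots,Q_{n+1}$. By stationarity it has the same law as $n+1-\mu_n-v_n/(a_n+1)$. Adding its mean to that of $y_{n+1}$ in Eq.~(\ref{y}) gives
\[
\E(y_{n+1}+y^-_{n+1})=(n+1)\,[1-\E(\tilde\theta_n)],\qquad \tilde\theta_n=\frac{v_n}{(a_n+1)(b_n+1)}.
\]
We compare this with Eq.~(\ref{yy}) for $n+1$ events and find
\begin{equation}\label{rec}
n\,\E(\theta_{n+1})=1+(n+1)\,\E(\tilde\theta_n).
\end{equation}

Next, $4v_n=\theta_n[(n-1)^2-4m_n^2]=\tilde\theta_n[(n+1)^2-4m_n^2]$. Also $m_n^2(\theta_n-\tilde\theta_n)=nD_n$, because $(a_n+1)(b_n+1)-a_nb_n=n$. Hence
\[
(n+1)^2\tilde\theta_n=(n-1)^2\theta_n-4nD_n .
\]
Multiply Eq.~(\ref{rec}) by $n(n+1)$ and set $T_n=n(n-1)^2\E(\theta_n)$. This gives
\[
T_{n+1}=T_n+n(n+1)-4n^2\E(D_n),\qquad T_2=2,
\]
so that
\[
T_N=\frac{N(N^2-1)}3-4\sum_{n=2}^{N-1}n^2\E(D_n).
\]
Since $4N^2\E(\kappa_1)=T_N/N-4\E(\theta_Nm_N^2)$, Eq.~(\ref{sum}) follows.

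Every term in Eq.~(\ref{sum}) is nonnegative, which proves Eq.~(\ref{bound}). If $\Delta_N=0$, the term that belongs to windows of two events vanishes. Then $m_2=0$, that is, $Q_1=Q_2$ almost surely, and by stationarity all the energies are equal. The converse is immediate. This completes the proof.

We now ask what the deficit measures. In a window of $N$ events let
\begin{equation}
\eta_k=\frac{Z_k}{Z_N}-\frac kN\quad(0\le k\le N),\qquad W_N=\frac1N\sum_{k=1}^N\eta_k^2 .
\end{equation}
A single window can have $\kappa_1=\kappa_u$ and still be far from uniform. On average over a stationary series this cannot happen.

\medskip\noindent{\bf Result 2.} {\em There are constants $c,C$, independent of $N$ and of the stationary sequence, such that}
\begin{equation}\label{equiv}
c\,\E(W_N)\le\Delta_N\le C\,\E(W_N).
\end{equation}
{\em Moreover,}
\begin{align}
\Delta_M&\le C(N/M)^2\Delta_N &&\text{\em for } 2\le M\le N/2,\label{comp}\\
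\E(\eta_n^2)&\le C\Delta_{2n} &&\text{\em in a window of $2n\ge4$ events.}\label{mid}
\end{align}

The proof is in the Appendix. It also shows that $W_N\ge(\max_k|\eta_k|/2)^3$. Consequently $\E(\kappa_1)\to\kappa_u$ if and only if $\max_k|\eta_k|\to0$ in probability. Convergence of this one mean value thus forces $\kappa_1\to\kappa_u$ and $S,S_-\to S_u$ in probability.

Stationarity also restricts the values at which $\kappa_1$ can settle.

\medskip\noindent{\bf Result 3.} {\em If, for a stationary sequence, $\kappa_1$ converges in probability to a constant $\kappa$ as $N\to\infty$, then $\kappa=0$ or $\kappa=\kappa_u$.}
\medskip

To prove this, consider the random probability measures $\nu_N=\sum_kp_k\delta_{k/N}$ on $[0,1]$. By compactness, a subsequence converges in law to a random probability measure $\nu$. Choose a countable dense set $A\subset(0,1)$ of points that are almost surely not atoms of $\nu$.

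Let $I$ be $[0,1]$, $[0,s]$ or $(r,s]$, with $r,s\in A$. The events in $I$ form a window of $N|I|+O(1)$ events. By stationarity, the variance of $\nu_N$ conditioned on $I$ tends to $\kappa|I|^2$ in probability. The continuous mapping theorem then gives, almost surely for all these intervals,
\begin{equation}\label{allI}
\nu(I)\int_I\chi^2d\nu-\Big(\int_I\chi\,d\nu\Big)^2=\kappa\,|I|^2\nu(I)^2 .
\end{equation}

Fix such a $\nu$ and suppose that $\kappa>0$. The case $I=[0,1]$ shows that $\nu\ne\delta_1$, so $g=\nu[0,s_0]>0$ for some $s_0\in A$. For $s_0\le r<s$ in $A$, the conditional laws on $[0,r]$ and $[0,s]$ differ in total variation by at most $\nu(r,s]/g$. Their variances differ by at most three times this amount. By Eq.~(\ref{allI}),
\[
\nu(r,s]\ge g\kappa(s^2-r^2)/3 .
\]
The distribution function of $\nu$ is monotone, so it is differentiable at some $u\in(s_0,1)$, and the last inequality shows that its derivative there is positive. As $(r,s]\ni u$ shrinks, the conditional law on $(r,s]$, rescaled to unit length, therefore tends to the uniform law. Equation (\ref{allI}) then gives $\kappa=1/12$, as claimed.

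Both values occur. If $\E(Q_1)<\infty$, the ergodic theorem shows that $Z_n/n$ has a positive limit, and so $\kappa_1\to\kappa_u$ whatever the correlations. For independent energies with a slowly varying tail, the largest weight tends to one \cite{DAR} and $\kappa_1\to0$.

\section{The case of finite mean energy}

When $q=\E(Q_1)$ is finite, the original and the shuffled series both have the limit $\kappa_u$. This is so even for $2<\gamma\le3$, where the variance is infinite. The origin of self-similarity must then be read from the rate at which the limit is approached. Let
\begin{equation}
\epsilon_n=\frac{Z_n}{nq}-1,\qquad V_n=\E\big(\min\{1,\epsilon_n^2\}\big).
\end{equation}

\noindent{\bf Result 4.} {\em If $V_n\asymp n^{-x}$ for some $x>0$, then $\Delta_N\asymp N^{-x}$.}
\medskip

For the upper bound, note that $\eta_n=(n/N)(\epsilon_n-\epsilon_N)/(1+\epsilon_N)$ and $|\eta_n|\le1$. Treating $|\epsilon_N|\le1/2$ and $|\epsilon_N|>1/2$ separately, we get $|\eta_n|\le2(|\epsilon_n|+|\epsilon_N|)$. Hence $\E(\eta_n^2)\le8(V_n+V_N)\le CN^{-x}$ for $n\ge N/2$. Time reversal sends $\eta_n$ to $-\eta_{N-n}$ and covers $n<N/2$. Equation (\ref{equiv}) now gives $\Delta_N\le CN^{-x}$.

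For the lower bound we use the metric $\rho(u,w)=\min\{1,|\ln(u/w)|\}$ on positive numbers. The ratio of $\rho(1+\epsilon,1)$ to $\min\{1,|\epsilon|\}$ lies between two positive constants. In a window of $2n$ events, $(1+\epsilon_n)/(1+\epsilon_{2n})=1+2\eta_n$. The triangle inequality in mean square and Eq.~(\ref{mid}) thus give, for every integer $K\ge1$,
\[
\sqrt{V_n}\le C\sum_{j=1}^K\sqrt{\Delta_{2^jn}}+C\sqrt{V_{2^Kn}},
\]
with $C$ independent of $K$. Since $V_n\asymp n^{-x}$, we can fix $K$ so that the last term is at most $\sqrt{V_n}/2$ for all large $n$. Given a large $N$, take $n=\lfloor N/2^{K+1}\rfloor$. By Eq.~(\ref{comp}), each $\Delta_{2^jn}$ in the sum is at most a constant times $\Delta_N$. Therefore $\Delta_N\ge cV_n\ge cN^{-x}$, which proves the result.

We now find $x$ for memory alone, for heavy tails alone, and for both together.

First, let the energies have finite variance. Suppose that $\mathrm{Var}(Z_n)=O(n^{2H})$ with $0<H<1$, and that $(Z_n-nq)/n^H$ has a nondegenerate limit law, as for sums attracted to fractional Brownian motion. The variance bound gives $V_n\le Cn^{2H-2}$. The limit law gives $\Prob(|\epsilon_n|>cn^{H-1})\ge c$ for large $n$. Hence $x=2(1-H)$. For the shuffled series the central limit theorem gives $x=1$.

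Second, let the energies be independent with $\Prob(Q_1>u)\asymp u^{-\alpha}$ and $1<\alpha<2$. We show below that $x=\alpha-1$.

Third, let
\begin{equation}\label{model}
Q_k=|X_k|,\qquad X_k=\sum_jg_j\,\xi_{k-j},
\end{equation}
where the $\xi_i$ are independent standard symmetric $\alpha$-stable variables, $1<\alpha<2$, $g_j\ge0$ and $0<\sum_jg_j^\alpha<\infty$. The sum $X_1+\dots+X_n$ is distributed as $s_n\xi_0$, where
\[
s_n^\alpha=\sum_iB_i^\alpha,\qquad B_i=\sum_{k=1}^ng_{k-i}.
\]
Suppose that $s_n\asymp n^H$ with $H<1$. This holds with $H=d+1/\alpha$ if $g_j=j^{d-1}$ for $j\ge1$, $g_j=0$ otherwise, and $0<d<1-1/\alpha$, which is a discrete form of the increments of fLsm \cite{ST}. We claim that $x=\alpha(1-H)$.

The lower bounds in the second and third cases follow from $V_n\ge\Prob(Z_n>2nq)$. In the second case $Z_n\ge\max_kQ_k$, which gives $V_n\ge cn^{1-\alpha}$. In the third case $Z_n\ge|X_1+\dots+X_n|$, which gives $V_n\ge c(s_n/n)^\alpha$.

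For the upper bounds we use an argument of von Bahr--Esseen type \cite{VBE}. Let $\phi(u)=u^2$ for $|u|\le1$ and $\phi(u)=2|u|-1$ otherwise. Then $|\phi'(u+w)-\phi'(u)|\le2|\phi'(w)|$, and so
\[
\phi(u+w)\le\phi(u)+\phi'(u)w+2\phi(w).
\]
It follows that $\E\phi(\sum_ie_i)\le2\sum_i\E\phi(e_i)$ for martingale differences $e_i$. This extends to series that converge in mean, since $\phi$ is Lipschitz.

In the third case, write $\epsilon_n=\sum_ie_i$ by revealing the $\xi_i$ in increasing order of $i$. A change of $\xi_i$ by $w$ changes $Z_n$ by at most $B_i|w|$. Hence $|e_i|\le B_i(|\xi_i|+\E|\xi_i|)/(nq)$, and $\Prob(|e_i|>u)\le C(B_i/n)^\alpha u^{-\alpha}$ for all $u>0$. Because $1<\alpha<2$, the integral $\int_0^\infty\phi'(u)u^{-\alpha}du$ is finite. Thus
\[
V_n\le\E\phi(\epsilon_n)\le C\sum_i(B_i/n)^\alpha=C(s_n/n)^\alpha .
\]
In the second case the same computation, with $e_i=(Q_i-q)/(nq)$ for $1\le i\le n$, gives $V_n\le Cn^{1-\alpha}$. Both claims are proved.

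Shuffling the third case produces the second. With $\alpha=2$ in the first case and $H=1/\alpha$ in the second, all three cases obey the same two laws,
\begin{equation}\label{laws}
\Delta_N\asymp N^{-\alpha(1-H)},\qquad \Delta_{N,shuf}\asymp N^{-(\alpha-1)} .
\end{equation}
If $x$ and $x_{shuf}$ denote the two decay exponents, then
\begin{equation}\label{sep}
\alpha=1+x_{shuf},\qquad d=\frac{x_{shuf}-x}{1+x_{shuf}} .
\end{equation}

\section{The case of power law distributions with infinite mean}

For earthquakes and most of the other systems listed in Ref.~\cite{SRC}, one has $1<\gamma<2$, that is, $\alpha<1$. For independent energies $\E(\sum_kp_k^2)\to1-\alpha$ in this range \cite{DER}, so Eq.~(\ref{iid}) gives $\E(\kappa_1)\to(\gamma-1)/12$. The deficit no longer decays. The index $H$ can instead be obtained from the first moment of natural time. Define
\begin{equation}
h_N=\E\left(\ln\frac{\langle\chi\rangle}{\langle\chi\rangle-1/N}\right)=\E\left(\ln\frac{\mu_N}{\mu_N-1}\right),\qquad J_N=\sum_{k=1}^NkQ_k .
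\end{equation}
If the cumulative energy is asymptotically self-similar with index $H$, then $J_N$ scales as $N^{1+H}$. We need this only for the mean logarithm.

\medskip\noindent{\bf Result 5.} {\em Let the sequence be stationary with $\E|\ln Q_1|<\infty$, and suppose that $\E\ln(J_N/N^{1+H})$ has a finite limit. Then}
\begin{equation}\label{H}
\lim_{N\to\infty}Nh_N=1+H .
\end{equation}
{\em For independent energies with $Q_k\ge q_0>0$ and $\Prob(Q_1>u)\sim Cu^{-\alpha}$, $0<\alpha<1$, the hypothesis holds with $H=1/\alpha$.}
\medskip

Indeed, $\mu_N/(\mu_N-1)=J_N/\sum_{k\le N}(k-1)Q_k$, and by stationarity the denominator has the law of $J_{N-1}$. Hence $h_N=\E\ln J_N-\E\ln J_{N-1}$. For each $\lambda>1$, the sums of $h_n$ over $N<n\le\lambda N$ and over $N/\lambda<n\le N$ therefore both tend to $(1+H)\ln\lambda$.

Appending an event increases $\mu_n$, so $h_n$ is decreasing. As in the monotone density theorem \cite{BGT}, it follows that
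\[
(1+H)\frac{\ln\lambda}{\lambda-1}\le\liminf Nh_N\le\limsup Nh_N\le(1+H)\frac{\ln\lambda}{1-1/\lambda}.
\]
Letting $\lambda\downarrow1$ proves Eq.~(\ref{H}).

For independent energies, put $\psi(s)=\E(e^{-sQ_1})$. The tail condition gives $1-\psi(s)\sim c_0s^\alpha$ as $s\to0$, with $c_0>0$ \cite{BGT}. Together with $Q_1\ge q_0$, this gives $1-Cs^\alpha\le\psi(s)\le e^{-cs^\alpha}$ for all $s>0$. By Frullani's integral,
\[
\E\ln\frac{J_N}{N^{1+1/\alpha}}=\int_0^\infty\Big[e^{-s}-\prod_{k=1}^N\psi\big(skN^{-1-1/\alpha}\big)\Big]\frac{ds}s .
\]
The product tends to $\exp[-c_0s^\alpha/(1+\alpha)]$, and it lies between $1-Cs^\alpha$ and $e^{-cs^\alpha}$ uniformly in $N$. The integral has a finite limit by dominated convergence, which completes the proof.

For a correlated series that satisfies the hypothesis of Result 5 and has this one-event distribution, we obtain the counterpart of Eq.~(\ref{sep}):
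\begin{equation}\label{sep2}
\frac1\alpha=\lim_{N\to\infty}Nh_{N,shuf}-1,\qquad d=\lim_{N\to\infty}N\,(h_N-h_{N,shuf}).
\end{equation}

\section{Discussion}

Three points follow for the use of the criterion of Ref.~\cite{SRC}.

First, a mean $\kappa_1$ below $\kappa_u$ is not by itself evidence for either origin, since Eq.~(\ref{bound}) holds for any record closed into a cycle. For an open record of $L$ events, omitting the $N-1$ windows that wrap around raises the bound by at most the factor $L/(L-N+1)$. The information is in the size of the deficit and in its dependence on $N$.

Second, the return of the shuffled $\kappa_1$ to $\kappa_u$ does not exclude infinite variance, because it occurs for every $\gamma>2$. For $2<\gamma<3$, Eq.~(\ref{laws}) detects the heavy tail through $x_{shuf}=\gamma-2<1$.

Third, the value $\kappa_1=0.070$ associated with criticality \cite{NAT,PNAS} cannot be a deterministic large-window limit of a stationary series, however long its memory. Result 3 still allows it as a value in finite windows, as the mean or the mode of a distribution of nonvanishing width, or as a feature of a nonstationary approach to the critical point.

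Result 1 also has a meaning for disordered systems. If $Q_k=e^{-U_k/T}$, then $v_N$ is the thermal variance of a particle in a box of $N$ sites with the random potential $U_k$. In a harmonic trap, statistical tilt symmetry makes the disorder average of the thermal variance independent of the disorder \cite{SVBO,MLD}. Equation (\ref{bound}) shows that between hard walls every nonconstant stationary potential lowers it.

Our statements concern mean values and limits in probability. We have not derived the most probable value of $\kappa_1$, or the maximum of the differential entropy found numerically in Ref.~\cite{SRC}. The laws (\ref{laws}) are proved for the three classes of Section III; for another series one must first find $V_n$ and then apply Result 4. Exponents at the borderline values $\gamma=2$ and $\gamma=3$, and the sampling error of exponents estimated from a finite record, are not treated.

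\section{Conclusion}

For every stationary series, the mean of $\kappa_1$ lies below its uniform value by the amount given in Eq.~(\ref{sum}). This deficit is equivalent to the mean square distance from uniform energy release. The comparison with shuffled data then yields the tail index and the memory exponent separately, also when both origins of self-similarity act together. This is done through Eq.~(\ref{sep}) for the finite mean classes of Section III, and through Eq.~(\ref{sep2}) for the infinite mean series of Section IV.

\appendix
\section{Proof of Result 2}

All constants here are universal. By Eq.~(\ref{y}),
\begin{equation}\label{t}
t_n\equiv y_{n+1}-y_n=\frac{v_n}{b_n(b_n+1)}>0,\qquad D_n=\frac{t_n\,m_n^2}{a_n(a_n+1)},\qquad\sum_{n=2}^Mt_n\le M .
\end{equation}
In a window of $N$ events put $I_n=\eta_1+\dots+\eta_n$ and $R_n=m_nZ_n/Z_N$ for $n\le N$. Summation by parts gives
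\begin{equation}\label{R}
R_n=\sum_{k=1}^n\Big(k-\frac{n+1}2\Big)\Big(p_k-\frac1N\Big)=\frac{n+1}2\,\eta_n-I_n=\frac{n-1}2\,\eta_n-I_{n-1}.
\end{equation}
We shall also use
\begin{equation}\label{sup}
W_N\ge(\delta/2)^3,\qquad \delta=\max_k|\eta_k| .
\end{equation}
This holds because $\eta_0=\eta_N=0$ and $\eta_{k+1}-\eta_k\ge-1/N$. If $\eta_k=\delta>0$, then $\eta_{k+j}\ge\delta/2$ for $0\le j\le N\delta/2$, and these indices stay below $N$. If $\eta_k=-\delta$, the same argument runs backwards from $k$.

\subsection{Lower bound}

The terms of Eq.~(\ref{sum}) control $m_n^2$ only where $\theta_n$ is not small. We therefore show first that
\begin{equation}\label{small}
\Prob(\theta_n<1/8)\le C\Delta_N\qquad(N/2\le n\le N,\ n\ge2).
\end{equation}
Let $Y_j=\max\{0,\,y_j-3(j+1)/8\}$, so that $Y_2=0$. If $Y_{j+1}>Y_j$, then $y_{j+1}>3(j+2)/8$ and $t_j>3/8$. In that case
\[
\mu_j=y_{j+1}+t_jb_j>\tfrac38\,(2j+2-\mu_j),
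\]
which gives $m_j>(j+1)/22$. Since $a_j(a_j+1)\le j^2$, Eq.~(\ref{t}) then gives $j^2D_j\ge t_j(j+1)^2/484$. On the other hand, $Y_{j+1}^3-Y_j^3\le3(j+1)^2t_j$. Summing over the steps at which $Y_j$ increases, we get
\[
Y_n^3\le1452\sum_{j=2}^{n-1}j^2D_j .
\]
By Eq.~(\ref{sum}), $\E(Y_n^3)\le1452\,N^3\Delta_N$.

If $\theta_n<1/8$ and $m_n\ge0$, then $y_n=1+a_n(1-\theta_n)\ge7(n+1)/16$, so $Y_n\ge(n+1)/16$. By Markov's inequality this event has probability at most $C\Delta_N$. Time reversal covers $m_n\le0$, and Eq.~(\ref{small}) follows.

Now $m_n^2\le8\theta_nm_n^2+n^2\mathbf 1(\theta_n<1/8)$ and $\theta_nm_n^2\le n^2D_n$, while $m_1=0$. Equations (\ref{sum}) and (\ref{small}) thus give
\begin{equation}\label{m}
\E(m_N^2)\le CN^2\Delta_N,\qquad\sum_{N/2\le n\le N}\E(m_n^2)\le CN^3\Delta_N .
\end{equation}

It remains to recover $\eta_n$ from the $m_j$. Equation (\ref{R}) gives $I_N=-R_N$ and, for $j\ge2$,
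\[
\frac{I_j}{j(j+1)}-\frac{I_{j-1}}{(j-1)j}=\frac{2R_j}{j(j^2-1)} .
\]
Summing over $n<j\le N$ and using $\eta_n=2(R_n+I_n)/(n+1)$, we obtain
\[
\eta_n=\frac{2R_n}{n+1}-\frac{2nR_N}{N(N+1)}-4n\sum_{j=n+1}^N\frac{R_j}{j(j^2-1)} .
\]
Since $|R_j|\le|m_j|$, the Cauchy--Schwarz inequality gives, for $n\ge N/2$,
\begin{equation}\label{eta}
\eta_n^2\le\frac C{N^2}\,(m_n^2+m_N^2)+\frac C{N^3}\sum_{N/2\le j\le N}m_j^2 .
\end{equation}
By Eq.~(\ref{m}), $\sum_{n\ge N/2}\E(\eta_n^2)\le CN\Delta_N$. Time reversal covers $n<N/2$. Hence $\E(W_N)\le C\Delta_N$.

\subsection{Upper bound}

We first compare two window lengths. For $2\le M\le N/2$, consider the events $i+1,\dots,i+M$ inside a window of $N$ events. Their total weight is $w=M/N+\eta_{i+M}-\eta_i$, and their own deviations from uniform release are
\[
\eta_k'=\frac1w\Big[\eta_{i+k}-\eta_i-\frac kM(\eta_{i+M}-\eta_i)\Big].
\]
We have
\[
|\eta'_k|\le\frac{2N}M\big(|\eta_i|+|\eta_{i+k}|+|\eta_{i+M}|\big).
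\]
For $w\ge M/(2N)$ this follows from the formula for $\eta_k'$. For smaller $w$ the right side exceeds one, while $|\eta_k'|\le1$. We square, average over $k$ and over $0\le i\le N-M$, and use stationarity. The result is
\begin{equation}\label{WW}
\E(W_M)\le72\,(N/M)^2\,\E(W_N).
\end{equation}

Next we show that, in every window of $M\ge2$ events,
\begin{equation}\label{block}
\sum_{M/2<n\le M}n^2D_n\,\mathbf 1(m_n\ge0)\le CM^3W_M .
\end{equation}
Here $\eta_k$ and $R_n$ refer to this window. There are two cases.

If $\max_k|\eta_k|\le1/20$, then $Z_n/Z_M\ge9/20$, and Eq.~(\ref{R}) gives $|R_n|\le3n/40$. Hence $|m_n|\le n/6$ and $(a_n+1)(b_n+1)\ge n^2/5$. Using Eq.~(\ref{R}) again,
\[
n^2D_n\le5m_n^2\le25R_n^2\le CM^2(\eta_n^2+W_M),
\]
and summing over $n$ gives Eq.~(\ref{block}).

Otherwise $W_M\ge40^{-3}$ by Eq.~(\ref{sup}). When $m_n\ge0$ we have $m_n=(a_n-b_n)/2\le a_n/2$, so $D_n\le t_n/4$. By Eq.~(\ref{t}), the left side of Eq.~(\ref{block}) is at most $M^3/4$, and Eq.~(\ref{block}) holds in this case too.

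After taking means, time reversal removes the restriction $m_n\ge0$ at the cost of a factor of two. We add the resulting bounds over the lengths $M_j=\lfloor N/2^j\rfloor\ge2$, $j\ge0$, and use Eq.~(\ref{WW}):
\[
\sum_{n=2}^Nn^2\E(D_n)\le CN^2\,\E(W_N)\sum_jM_j\le CN^3\,\E(W_N).
\]
Also $\theta_Nm_N^2\le I_N^2\le N^2W_N$. Equation (\ref{sum}) now gives $\Delta_N\le C\E(W_N)$, which completes the proof of Eq.~(\ref{equiv}).

Equation (\ref{comp}) follows from Eqs.~(\ref{equiv}) and (\ref{WW}). Finally, Eq.~(\ref{eta}) with $N=2n$, together with Eq.~(\ref{m}) for the lengths $n$ and $2n$, gives $\E(\eta_n^2)\le C(\Delta_n+\Delta_{2n})$. With Eq.~(\ref{comp}), this proves Eq.~(\ref{mid}).

\end{document}
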